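\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A Sharp Threshold for Shock Profiles\\ in the Bemfica-Disconzi-Noronha Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers shock waves of arbitrary amplitude in the description of viscous pure
radiation by Bemfica, Disconzi, and Noronha, which depends on a viscosity $\eta$ and two further
coefficients $\mu,\nu$. For all coefficients with real characteristic speeds, a Lax shock is shown to
have a dissipation profile if and only if its strength lies below a critical value. For
$\nu\ge3\mu$, this value is reached precisely when the shock moves with the largest characteristic
speed of the dissipation operator. In general it can be smaller, and sharp causality does not
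guarantee profiles: there is exactly one causal choice, $\mu=4\eta/3$, $\nu=4\eta$, for which
\emph{all} shocks have profiles. This answers a question raised by Freist\"uhler.
\end{abstract}

\section{Introduction}
The model of Bemfica, Disconzi, and Noronha \cite{BDN} for viscous pure radiation (`BDN model')
reads, in the notation of \cite{F},
\begin{equation}\label{NS}
\partial_\beta\big(T^{\alpha\beta}-B^{\alpha\beta\gamma\delta}\partial_\delta\psi_\gamma\big)=0,\qquad
T^{\alpha\beta}=p\,(4u^\alpha u^\beta+g^{\alpha\beta}),\quad p=\frac{\theta^4}3,\quad
\psi^\gamma=\frac{u^\gamma}\theta .
\end{equation}
Here $B=\eta B_{visc}-\mu B_{ther}-\nu B_{velo}$ with constants $\eta,\mu,\nu>0$ and, writing
$\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$,
\begin{align*}
B_{visc}^{\alpha\beta\gamma\delta}&=\Pi^{\alpha\gamma}\Pi^{\beta\delta}+\Pi^{\alpha\delta}\Pi^{\beta\gamma}
-\tfrac23\Pi^{\alpha\beta}\Pi^{\gamma\delta},\\
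B_{ther}^{\alpha\beta\gamma\delta}&=(3u^\alpha u^\beta+\Pi^{\alpha\beta})(3u^\gamma u^\delta+\Pi^{\gamma\delta}),\\
B_{velo}^{\alpha\beta\gamma\delta}&=(u^\alpha{\Pi^\beta}_\epsilon+u^\beta{\Pi^\alpha}_\epsilon)
(u^\gamma\Pi^{\delta\epsilon}+u^\delta\Pi^{\gamma\epsilon}).
\end{align*}
The longitudinal characteristic speeds of the dissipation operator are the roots of
$$
\mu\nu(3\sigma^2-1)^2=\tfrac43\eta\,(9\mu\sigma^2+\nu).
$$
They are all real if and only if $\mu\ge\frac43\eta$, \emph{which we assume throughout}. We denote them by
$\pm\sigma_-,\pm\sigma_+$ with $0\le\sigma_-<1/\sqrt3<\sigma_+$. The model is causal, $\sigma_+\le1$,
if and only if\footnote{This is the condition of \cite{BDN}. In the displayed causality conditions of the preprint version
of \cite{F} the inequality appears reversed; the proof of Lemma 2 there uses it as stated here.}
$$
\nu\ge\nu_*:=\left(\frac1{3\eta}-\frac1{9\mu}\right)^{-1}.
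$$
It is called \emph{sharply} causal if $\nu=\nu_*$, i.e., $\sigma_+=1$, and \emph{strictly} causal if $\nu>\nu_*$.

Consider a Lax shock of the Euler equations $\partial_\beta T^{\alpha\beta}=0$ with normal $\xi_\beta$,
upstream state $\psi_-$, and downstream state $\psi_+$. We measure its strength by the speed
$$
w_-\in(1/\sqrt3,1)
$$
at which it moves relative to the upstream fluid. A \emph{dissipation profile} of the shock is a $C^1$ solution on $\R$ of
\begin{equation}\label{profeq}
\xi_\beta\xi_\delta B^{\alpha\beta\gamma\delta}(\psi)\psi_\gamma'=\xi_\beta T^{\alpha\beta}(\psi)-q^\alpha,
\qquad q^\alpha=\xi_\beta T^{\alpha\beta}(\psi_\pm),\qquad \psi(\pm\infty)=\psi_\pm .
\end{equation}
We allow it to pass through states at which the matrix on the left is singular.

Freist\"uhler \cite{F} proved that sufficiently weak shocks have profiles and that, under strict
causality, sufficiently strong ones do not. He asked what happens in between, and whether
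all shocks have profiles under sharp causality. Pandya and Pretorius \cite{PP} gave numerical evidence
that profiles exist as long as $w_-<\sigma_+$, and thus for all shocks when $\sigma_+\ge1$.
Pellhammer showed that in every sharply causal case some shocks have either an oscillatory profile or
none \cite{P1}, and constructed profiles by singular perturbation theory \cite{P2}; see also
\cite{P3,P4}. We are not aware of a previous existence theorem that covers all amplitudes for some choice of the
coefficients, or of a non-existence theorem for a shock with $w_-<\sigma_+$. Our results are the following.

\begin{theo}
(i) For any $\eta,\nu>0$ and $\mu\ge\frac43\eta$ there is a number $w_*$ with
$1/\sqrt3<w_*\le\min\{\sigma_+,1\}$ such that a Lax shock has a dissipation profile if and only if
$$w_-<w_*.$$
The profile is analytic and unique up to translation.\\
(ii) If $\nu\ge3\mu$, then $w_*=\sigma_+$.\\
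(iii) If $\mu>\frac43\eta$, and $\nu$ is equal to $\nu_*$ or larger than and sufficiently close to $\nu_*$, then $w_*<\sigma_+$.
\end{theo}

\begin{theo}
In the causal range, all Lax shocks have dissipation profiles if and only if
\begin{equation}\label{special}
\mu=\tfrac43\eta\quad\text{and}\quad\nu=4\eta .
\end{equation}
In the acausal range $\nu<\nu_*$, they all do if and only if the polynomial
$9\mu w^2-(3\mu+\nu)w+\nu$ has a zero in $[\sigma_-,1)$.
\end{theo}

The question of \cite{F} thus has a positive answer at the endpoint \eqref{special} of the sharply causal
curve and a negative answer at all its other points. These include the choice $\mu=25\eta/12$, $\nu=25\eta/7$
(`frame B') of \cite{PP}. The mechanism differs from the one found in \cite{F}. The end states
are still a saddle and an attractor, but the orbit that leaves $\psi_-$ overshoots $\psi_+$ and
runs into the \emph{slow} characteristic speed $\sigma_-$.

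Monotone profiles for shocks of any strength are known in classical gas dynamics
\cite{Gi} and in the relativistic formulation of Freist\"uhler and Temple \cite{FT}. The Liapunov function
used in \cite{FT} is not available here, as the matrix in \eqref{profeq} is indefinite. We work instead with a
reduction of \eqref{profeq} to a system of Li\'enard type, which is derived in Section 2. Section 3 describes
the unstable manifold of $\psi_-$, Section 4 proves parts (i) and (ii) of Theorem 1, and
Section 5 proves the remaining assertions. An appendix supplies three elementary estimates.

\section{Rankine-Hugoniot conditions and profile equations}
By Lorentz invariance and scaling, we may assume $\xi=(0,1,0,0)$ and $q=(k,1,0,0)$ with $k>0$.
We write $u^1=\sinh\phi$, $w=\tanh\phi$, $\tau=\ln\theta$, and $c=1/\sqrt3$. The Lax shocks are then
(cf.\ \cite{F}, Lemma 1) the pairs of states with $u^2=u^3=0$ and
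\begin{equation}\label{RH}
c<w_-<1,\qquad w_+w_-=\frac13,\qquad p_\pm=\frac{1-w_\pm^2}{1+3w_\pm^2},\qquad k=\frac{4w_\pm}{1+3w_\pm^2}.
\end{equation}
As $w_-$ increases from $c$ to $1$, $k$ decreases from $2c$ to $1$.

\begin{lemma}
Every profile satisfies $u^2=u^3=0$.
\end{lemma}
\begin{proof}
The vector $n=(u^0,0,u^2,u^3)/\cosh\phi$ is timelike and of unit length. Thus $n^0\ge1$, with equality exactly if $u^2=u^3=0$.
The vector $Y^\alpha=\delta^\alpha_0-n^0n^\alpha$ is orthogonal to $u$ and $\xi$, and contracting \eqref{profeq} with it gives
$$
\theta^{-1}\cosh\phi\,(\eta\cosh^2\phi-\nu\sinh^2\phi)\,(n^0)'=k\big((n^0)^2-1\big).
$$
So $n^0$, which tends to $1$ at $\pm\infty$, cannot have a maximum larger than $1$.
\end{proof}

From now on, states are points $(w,p)\in(-1,1)\times(0,\infty)$. We use the parameters
$$
a=\frac{4\eta}{3\mu}\in(0,1],\qquad b=\frac{4\eta}{3\nu},\qquad r=\frac{3b}a=\frac{3\mu}\nu
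$$
and the abbreviations
\begin{gather*}
z=3w^2,\qquad D=1-z,\qquad S=a+3bz-D^2=9(\sigma_+^2-w^2)(w^2-\sigma_-^2),\\
f=k-w-3wp,\qquad h=1+w^2-2kw-Dp,\\
g=4w-k(1+z)=3k(w-w_+)(w_--w).
\end{gather*}
Note that $3wh=g+Df$, and that sharp causality means $a+9b=4$. Since $3\sigma_+\sigma_-=\sqrt{1-a}$,
the inequality $w_-<\sigma_+$ implies $w_+>\sigma_-$.

With $u=(\cosh\phi,\sinh\phi)$ and $e=(\sinh\phi,\cosh\phi)$, one has $\psi'=\theta^{-1}(\phi'e-\tau'u)$, and \eqref{profeq} becomes
$$
\frac{\cosh\phi}\theta\Big[\mu(3w\tau'+\phi')(3wu+e)+\nu(\tau'+w\phi')(u+we)-\tfrac43\eta\,\phi'e\Big]=fu+(1-kw-p)e .
$$
Let a dot stand for $\frac43\eta\,\theta^{-1}\cosh\phi$ times the prime; this is a harmless change of the independent variable,
which we call $t$. Then
\begin{equation}\label{sys}
\begin{aligned}
(a+9bw^2)\,\dot\tau+(a+3b)w\,\dot\phi&=abf,\\
(a+3b)w\,\dot\tau+(b-ab+aw^2)\,\dot\phi&=ab(1-kw-p).
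\end{aligned}
\end{equation}
The determinant of this system is $-abS$. Taking linear combinations, we find that any $C^1$ solution satisfies
\begin{gather}
S\dot\phi=-\Phi,\quad S\dot\tau=\Theta,\qquad\text{where }\ \Phi=3bwg+ah,\quad\Theta=bg+awh+abf,\label{solved}\\
D\dot\tau+w(D+3b)\dot\phi=-bg.\label{reg}
\end{gather}
We write $\Phi=P(w)-aDp$ with $P=3bwg+a(1+w^2-2kw)$ and note that
\begin{equation}\label{Pk}
\partial_k\Phi=\partial_kP<0\quad\text{for }w>0 .
\end{equation}
For $D\ne0$, set
$$
E=(1-w^2)^{2-3b}|D|^{3b},\qquad y=\frac pE,\qquad N(w)=\frac P{aDE}.
$$
Then \eqref{solved} and \eqref{reg} yield the Li\'enard form
\begin{equation}\label{Lie}
S\dot w=a(1-w^2)DE\,\big(y-N(w)\big),\qquad \dot y=-\frac{4bg}D\,y .
\end{equation}
At the rest points,
\begin{equation}\label{Nprime}
N'(w_\pm)=\frac{4w}{a(1+z)E}\left(a+3b+\frac{3ab}D\right)\bigg|_{w=w_\pm}.
\end{equation}
The linearization of \eqref{Lie} at a rest point with $S\neq0$ has a determinant with the sign of $g'/S$ and a trace with the sign of $-DN'/S$.
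Consequently, \emph{if $w_-<\sigma_+$, then $\psi_-$ is a saddle and $\psi_+$ is an attractor.}

Finally, where $S,\Phi>0$, orbits are graphs that are traversed with decreasing $w$. Their slope is
\begin{equation}\label{slope}
s:=-\frac{d\tau}{d\phi}=\frac\Theta\Phi=w+\frac{3bw}D-\frac{bSg}{D\Phi}.
\end{equation}
With
$$
\Lambda_0=\frac{T^{01}}{q^0}=\frac{4wp}{k(1-w^2)},\qquad \Lambda_1=\frac{T^{11}}{q^1}=\frac{(1+z)p}{1-w^2},
$$
we have
\begin{equation}\label{hL}
(1+z)h=(1-w^2)D(1-\Lambda_1)+2wg
\end{equation}
and
\begin{equation}\label{ds}
\partial_ps=-\frac{abSg}{\Phi^2},\qquad \partial_ks=\frac{abS(1-w^2)(1-\Lambda_1)}{\Phi^2}.
\end{equation}

\section{The unstable manifold of the upstream state}
We first dispose of the shocks that are at least as fast as $\sigma_+$. For $w_->\sigma_+$, the argument is that of \cite{F}.

\begin{lemma}\label{fast}
If $w_-\ge\sigma_+$, there is no profile.
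\end{lemma}
\begin{proof}
At $w_-$ we have $D^2\ge a+3bz>a$, hence $D<-a$, and $N'(w_-)>0$ by \eqref{Nprime}. If $w_->\sigma_+$, this makes $\psi_-$ an attractor,
and no profile can leave it.

Let $w_-=\sigma_+$ and assume that there is a profile. By \eqref{solved}, it can meet the line $w=w_-$ only at $\psi_-$.
An excursion into $w>w_-$ would begin and end at $\psi_-$, while $y$ decreases strictly along it. So $w\le w_-$ throughout.
Let $t_0\ge-\infty$ be the left endpoint of a maximal interval on which $w<w_-$. Near $t_0$, $y$ increases on this interval, so that
$y-N(w)>N(w_-)-N(w)$. As $N'(w_-)>0$ and $0<S=O(w_--w)$, equation \eqref{Lie} shows that $\dot w$ is bounded above by a negative constant there.
Hence $t_0$ is finite and $\dot w(t_0)<0$, which contradicts $w\le w_-$.
\end{proof}

In the rest of the paper we assume $w_-<\sigma_+$. The next lemma excludes that the unstable manifold of $\psi_-$ is caught by a limit cycle.
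Its proof adapts the method of Zhang's uniqueness theorem for Li\'enard systems \cite{Z}.

\begin{lemma}\label{cycle}
No periodic orbit in the strip $\sigma_-<w<c$ is approached, as $t\to+\infty$, by an orbit from its exterior.
\end{lemma}
\begin{proof}
After another change of $t$, the system in this strip reads
\begin{equation}\label{Lie2}
\frac{dw}{dt}=y-N(w),\qquad \frac{d\ln y}{dt}=-G(w),\qquad G=\frac{4bSg}{a(1-w^2)D^2E},
\end{equation}
where $G$ has the sign of $w-w_+$.

\emph{Step 1: the quotient $R=N'/G$.} With $\kappa=1+1/(3b)$, one computes
$$
R=\frac{(1-w^2)DP'+2w(5+6b-9w^2)P}{4bSg}=\kappa+\frac{D}{4bS}\,m,
$$
$$
m=\frac23(a+3b)\frac{j}g+4ab\,\frac{k-w}g+b(5-3w^2)+\frac43D,\qquad j=10w+6w^3-k(1+15w^2).
$$
Moreover,
$$
g^2\Big(\frac{k-w}g\Big)'=-3k\,[1+w^2-2kw],\qquad
g^2\Big(\frac jg\Big)'=-6\,[k(1+8w^2+3w^4)-8w^3-4k^2w].
$$
Both brackets are nonnegative for $0\le w\le c$ and $1\le k\le2c$. For the first, this is clear. The second is concave in $k$; it equals
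$(1-w)^2(1-2w+3w^2)$ for $k=1$ and $2c(1-\sqrt3w)^2(1-2cw+w^2)$ for $k=2c$.
So $m$ decreases strictly on either side of $w_+$. Also $m(c)>0$, because $j(c)=3g(c)>0$. Since $D/S$ is positive and decreasing in the strip,
we obtain:
\begin{itemize}
\item[($*$)] On $(w_+,c)$, $R$ is strictly decreasing and larger than $\kappa$. On $(\sigma_-,w_+)$, the set $\{R>\kappa\}$ is an
initial subinterval, possibly empty, on which $R$ is strictly decreasing.
\end{itemize}

\emph{Step 2: nested periodic orbits.} A periodic orbit $\gamma$ surrounds $\psi_+$. It consists of two graphs over $w$, one on either side of the curve $y=N(w)$,
and also of two graphs over $y$, one on either side of $w=w_+$. Its multiplier is $e^{-I(\gamma)}$ with $I(\gamma)=\oint_\gamma N'dt$.
As $\oint_\gamma G\,dt=0$, we have $I(\gamma)=\oint_\gamma(N'-\lambda G)dt$ for every constant $\lambda$.

Let $\gamma_1$ be a periodic orbit with $I(\gamma_1)\le0$, and let $[w_l,w_r]$ be its range of $w$. We claim that $R(w_l)>\kappa$ and that
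$I(\gamma_2)<0$ for every periodic orbit $\gamma_2$ surrounding $\gamma_1$.

Take $\lambda=\max\{R(w_l),\kappa\}$. By ($*$) and \eqref{Nprime}, $N'-\lambda G$ is nonnegative on $[w_l,w_+]$ and positive near $w_+$.
It must therefore change sign at some $w_m\in(w_+,w_r)$. Hence $\lambda=R(w_m)>\kappa$ and $\lambda=R(w_l)$. So $N'-\lambda G$ is nonnegative on $[w_l,w_m]$
and negative outside. We compare the two integrals in three regions. Over $[w_l,w_m]$ we have $dt=|dw|/|y-N|$, and $|y-N|$ is larger on $\gamma_2$.
In $w>w_m$ we integrate $(R-\lambda)\,|d\ln y|$, and the arc of $\gamma_2$ covers a larger range of $y$ and lies further to the right.
In $w<w_l$ only $\gamma_2$ contributes, and negatively. Thus $I(\gamma_2)<I(\gamma_1)\le0$.

\emph{Step 3.} Suppose that $\gamma$ is approached from the exterior. Following an orbit backward from near the attractor $\psi_+$, we find by the
Poincar\'e-Bendixson theorem a periodic orbit with $I\le0$ in the closed interior of $\gamma$. By Step 2, $R(w_1)>\kappa$ for some $w_1<w_+$ that lies
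strictly inside the $w$-range of $\gamma$. For small $\epsilon>0$, replace $N$ in $w<w_1$ by
$$
N_\epsilon(w)=N(w)+\epsilon\int_w^{w_1}(w_1-v)|G(v)|\,dv .
$$
This adds $\epsilon\max\{w_1-w,0\}$ to $R$ and preserves ($*$), so Step 2 applies to the new system. The new vector field crosses $\gamma$ outward where $w<w_1$ and is
unchanged elsewhere. The closed interior of $\gamma$ is thus negatively invariant, and as before it contains a periodic orbit $\gamma_1$ with $I(\gamma_1)\le0$.
On a transversal to $\gamma$, the new return map moves the point of $\gamma$ outward, while it still moves a fixed nearby exterior point inward.
The iterates of the latter point converge to a periodic orbit $\gamma_2$ that surrounds $\gamma_1$ and has $I(\gamma_2)\ge0$. This contradicts Step 2.
\end{proof}

By \eqref{Lie}, the unstable manifold of $\psi_-$ is transversal to the line $w=w_-$. Let $W$ be its branch that starts into $w<w_-$.
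We say that $W$ \emph{escapes} if it is a graph $p=p(w)$ over all of $(\sigma_-,w_-)$ on which $\Phi>0$.

\begin{lemma}\label{alt}
(i) The initial part of $W$ is a graph over $(w_+,w_-)$ on which $\Phi>0$ and $p>p_-$.\\
(ii) If $W$ does not escape, it converges to $\psi_+$ within $\sigma_-<w<w_-$ and is the only profile.\\
(iii) If $W$ escapes, there is no profile.
\end{lemma}
\begin{proof}
(i) Initially $\Phi>0$. At points with $\Phi=0$ and $S>0$, \eqref{solved} and \eqref{reg} give
\begin{equation}\label{turn}
\dot\Phi=4abpg .
\end{equation}
So $\Phi$ stays positive while $w>w_+$. By the first equation of \eqref{sys}, $s>0$ where $f\ge0$, in particular where $p\le p_-$, and $s$ is bounded above where
$f\le0$, in particular for large $p$. Hence $p$ stays bounded and larger than $p_-$. It follows that $W$ either converges to $\psi_+$ with decreasing $w$, or
reaches $w=w_+$ at a point with $p<p_+$.

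(ii) Consider the second case. In $w<w_+$, $y$ increases, and $\Phi>0$ means $y<N(w)$. If $W$ does not escape, it therefore meets $y=N(w)$ at some
$w\in(\sigma_-,w_+)$ and, by \eqref{turn}, turns to the right. We follow it further, assuming that it does not converge to $\psi_+$ on the way.
As $d\ln y/dw=|G|/(y-N)$ is bounded for large $y$, it crosses $w=w_+$ above $\psi_+$. Then $y$ decreases. Since $P(c)=(a+3b)c\,g(c)>0$, we have $N\to\infty$ as $w\nearrow c$,
so $W$ turns again at some $w<c$. It returns to $w=w_+$ above its own initial part, hence between its first crossing and $\psi_+$.
From then on it is trapped in a compact subset of the strip $\sigma_-<w<c$. By the Poincar\'e-Bendixson theorem and Lemma \ref{cycle}, it converges to $\psi_+$.

The other branch of the unstable manifold cannot be part of a profile. Indeed, $y$ decreases along any $C^1$ solution as long as $w>w_-$. At a first return to $w=w_-$ we would
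have $p<p_-$, hence $\Phi<0$ and $\dot w>0$, which is impossible.

(iii) A profile would have to follow $W$ and reach $w=\sigma_-$ at a finite $t_1$. By \eqref{Lie}, $y=N(\sigma_-)$ and $\dot y>0$ at $t_1$.
If $\dot w(t_1)$ were zero, the left side of the first equation in \eqref{Lie} would be $o(|t-t_1|)$, and the right side would not. So $\dot w(t_1)<0$.
The profile must then come back to $w=\sigma_-$ at a first $t_2>t_1$, again with $y=N(\sigma_-)$. It cannot reach $w=-c$ in between, since by \eqref{reg} this line
is crossed only with $\dot w<0$. Hence $D>0>g$ on $[t_1,t_2]$, and $y$ increases strictly there, a contradiction.
\end{proof}

\section{The critical shock strength}
To decide whether $W$ escapes, we track the ideal fluxes $\Lambda_0,\Lambda_1$ along it as functions of $z$. Set
\begin{align*}
\varrho_0(z)&=\frac{D(9+3z-4rz)+4raz}{2z(3-z)(3+z+4rz)},\\
\varrho_1(z)&=\frac{2K}{z(3-z)(1+z)(2+r+rz)},\qquad K=2(1-r)zD+r\big(a(1+z)-D^2\big).
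\end{align*}
These functions do not depend on the shock.

\begin{lemma}\label{flux}
Let $i\in\{0,1\}$. On the graph over $(w_+,w_-)$,
$$
\frac{d\ln\Lambda_i}{dz}\le\varrho_i\ \text{ where }\Lambda_i\le1,\qquad
\frac{d\ln\Lambda_i}{dz}\ge\varrho_i\ \text{ where }\Lambda_i\ge1 .
$$
If $W$ escapes, the first inequality also holds on all of $(\sigma_-,w_+]$.
\end{lemma}
\begin{proof}
We have $dz/d\phi=2w(3-z)$ and
$$
\frac{d\ln\Lambda_0}{d\phi}=\frac{1+w^2}w-4s,\qquad \frac{d\ln\Lambda_1}{d\phi}=\frac{8w}{1+z}-4s .
$$
On $\Lambda_0=1$, the triple $(f,g,h)$ is a multiple of $(-w,4w,1+w^2)$, and on $\Lambda_1=1$ it is a multiple of $(-1,1+z,2w)$.
On these curves, $\Phi/g$ is thus a positive function of $w$ alone, and $s$ equals
$$
s_0=\frac{w(3+z+4r-ra)}{3+z+4rz},\qquad s_1=\frac{2z+r(1+z-a)}{3w(2+r+rz)},
$$
respectively. Inserting $s=s_i$ gives $d\ln\Lambda_i/dz=\varrho_i$. For $g>0$, the assertion follows because $\Phi$ is affine in $p$ and $\partial_ps<0$ by \eqref{ds}.
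For $\sigma_-<w\le w_+$, formula \eqref{slope} shows that $s\ge w+3bw/D>s_i$.
\end{proof}

\emph{Proof of Theorem 1 (ii).} Let $r\le1$. We must show that $W$ never escapes. Put $\zeta=1/(3\sigma_+^2)$ and $d=1-\zeta$. Then $S(\sigma_\pm)=0$ gives
\begin{equation}\label{dz}
d^2=a\zeta(\zeta+r),\qquad 3\sigma_-^2=(1-a)\zeta ,
\end{equation}
and $a\le1$ gives $\zeta\ge1/(2+r)$. In particular, $\sigma_+\le1$. We compare with the limiting case $w_-=\sigma_+$. Let $k_0$ and $p_0$ be the values of $k$ and $p_+$
that \eqref{RH} assigns to it, and let $N_0$ be the corresponding $N$, as a function of $z$. Thus $N_0(\zeta)=p_0/E(\zeta)$. Define
$$
\delta=\frac{d^2}{2(1+r)\zeta},\qquad z_0=(1-\delta)^2\zeta,\qquad \mathcal B=\frac38d^2+\frac{rad}{2(1+r)} .
$$
As $\delta\le a/2$, we have $3\sigma_-^2<z_0<\zeta$. The appendix shows, with $\varrho^+=\max\{\varrho,0\}$, that
\begin{align}
\int_\zeta^{1/\zeta}\varrho_1^+\,dz&\le\mathcal B\qquad\text{if }r\le\tfrac12,\label{A}\\
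\int_\zeta^{1/\zeta}\varrho_0^+\,dz&\le\mathcal B\qquad\text{if }\tfrac12\le r\le1,\label{B}\\
N_0(z_0)&\le e^{-\mathcal B}N_0(\zeta).\label{C}
\end{align}
Suppose that $W$ escapes for some $w_-<\sigma_+$. Then $k>k_0$ and $\zeta<3w_+^2<3w_-^2<1/\zeta$. Take $i=1$ if $r\le\frac12$ and $i=0$ otherwise.
If $\Lambda_i(\zeta)<1$, we integrate the first inequality of Lemma \ref{flux} from $\zeta$ to the first point where $\Lambda_i=1$, which is $3w_-^2$ at the latest.
In any case, $\Lambda_i(\zeta)\ge e^{-\mathcal B}$. At $z=\zeta$ we have $\Lambda_1=p/p_0$ and $\Lambda_0=k_0p/(kp_0)$, so $p\ge e^{-\mathcal B}p_0$ there.
Since $y$ increases along $W$ in $w<w_+$, and by \eqref{Pk},
$$
e^{-\mathcal B}N_0(\zeta)\le y(\zeta)<y(z_0)<N(z_0)<N_0(z_0).
$$
This contradicts \eqref{C}. Together with Lemmas \ref{fast} and \ref{alt}, this proves (ii), and also (i) for $r\le1$. \hfill$\Box$

\medskip
For $r>1$, we show that escape is monotone in the shock strength.

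\begin{lemma}\label{below}
Let $r>1$. Then $\Lambda_1<1$ on the graph over $[c,w_-)$. If $W$ escapes, then $\Lambda_1<1$ on all of $(\sigma_-,w_-)$.
\end{lemma}
\begin{proof}
We have
$$
K=S+(r-1)(z^2-1+a)=(r-2)z^2+(2+ra)z-r(1-a).
$$
The first form shows that $K>0$ on $[1,3\sigma_+^2)$. The second shows that $K/z^2$ is concave in $1/z$, so that $\{z>0:K>0\}$ is an interval. Let $z_K<1$ be its left endpoint.

Suppose $\Lambda_1(z_1)\ge1$ for some $z_1\in(3w_+^2,3w_-^2)$. We compare $\Lambda_1$ with the constant $1$, at which the right side of the scalar differential equation for $\Lambda_1$ equals $\varrho_1$.
If $z_1\ge z_K$, then $\Lambda_1\ge1$ for $z\ge z_1$. By Lemma \ref{flux}, $\Lambda_1$ is then strictly increasing there, which contradicts $\Lambda_1(\psi_-)=1$.
If $z_1<z_K$, then $\Lambda_1\ge1$ on $(3w_+^2,z_1]$. Hence $W$ does not reach $w=w_+$ with $p<p_+$, and it does not escape.

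Finally, for $w\le w_+$, the inequalities $\Phi>0\ge g$ imply $h>0$, and \eqref{hL} gives $\Lambda_1<1$.
\end{proof}

\emph{Proof of Theorem 1 (i).} Let $r>1$, and let $\mathcal G$ be the set of those $w_-\in(c,\min\{\sigma_+,1\})$ for which $W$ does not escape.
By Lemmas \ref{fast} and \ref{alt}, it suffices to show that $\mathcal G=(c,w_*)$ for some $w_*>c$. The profile is then analytic, as it stays in $S>0$.

The set $\mathcal G$ is open, because $\psi_+$ is an attractor and $W$ depends continuously on $w_-$. It contains all $w_-$ near $c$. Indeed, fix $w_0\in(\sigma_-,c)$.
For $w_+>w_0$, escape would imply $p_-/E(w_+)<y(w_+)<y(w_0)<N(w_0)$. As $w_-\searrow c$, the left end of this chain tends to infinity while the right end stays bounded.

Now let $W$ escape for $w_-$, with graph $p(w)$, and consider a stronger shock with $w_-<\hat w_-<\sigma_+$. We mark its quantities with a hat, so that $\hat k<k$.
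Lemma \ref{below} for the stronger shock gives $\hat p(w_-)<p_-$. On the graph of $p$ we have $\Lambda_1<1$ by Lemma \ref{below}, and therefore
$\hat\Phi>\Phi>0$ and $\hat s<s$ by \eqref{Pk} and \eqref{ds}. So, as $w$ decreases, $\hat W$ stays below the graph of $p$ for as long as it remains a graph over a part of $(\sigma_-,w_-]$.
For $\sigma_-<w<c$, this implies
$$
\hat\Phi(w,\hat p(w))>\hat\Phi(w,p(w))>\Phi(w,p(w))>0 .
$$
Thus $\hat W$ can neither turn nor converge to $\hat\psi_+$ at any $w>\sigma_-$, and it escapes as well. \hfill$\Box$

\section{Shocks of very large amplitude}
In this section, $\sigma_+\ge1$. In the limit $k=1$ of infinite amplitude,
$$
P=(1-w)Q(w),\qquad Q(w)=3bw(3w-1)+a(1-w),
$$
and $Q$ is a positive multiple of the polynomial in Theorem 2.

\begin{lemma}\label{vac}
Let $\sigma_+\ge1$ and $(a,b)\ne(1,\frac13)$. For every fixed $w_1\in(c,1)$, the graph of $W$ satisfies $p(w_1)\to0$ as $w_-\nearrow1$.
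\end{lemma}
\begin{proof}
For $c<w<w_-$, Lemma \ref{alt} (i) gives
\begin{equation}\label{hpos}
h=(1+3p_-)(w_--w)^2+|D|(p-p_-)>0 .
\end{equation}
Let $Z=|D|p/(1-w^2)$, so that $Z(\psi_-)<\frac12$. Inserting $3bwg=\Phi-ah$ in \eqref{slope}, we obtain
\begin{equation}\label{Z}
\frac{d\ln Z}{d\phi}=\frac4{3w|D|}\left(1-a+\frac{aSh}\Phi\right)\ge\frac23\left(1-a+\frac{aSh}\Phi\right).
\end{equation}
If $a<1$, it follows that
\begin{equation}\label{rate}
Z(w_1)\le\tfrac12\,e^{-\frac23(1-a)(\phi_--\phi_1)},
\end{equation}
where $\phi_-,\phi_1$ correspond to $w_-,w_1$. The right side tends to $0$.

If $a=1$, then $b>\frac13$, and $S$ has a positive lower bound on $[c,1]$. Suppose $Z(w_1)\ge\epsilon>0$ along a sequence $w_-\nearrow1$. By \eqref{Z}, $Z\ge\epsilon$ on $[w_1,w_-]$.
We have $p_-\le1-w_-^2$ and $g\le2(1-w^2)$. On the part of $[w_1,w_-]$ where $1-w^2\ge4(1-w_-^2)/\epsilon$, formula \eqref{hpos} therefore gives
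$h\ge\frac\epsilon2(1-w^2)\ge\frac\epsilon4g$. There, the right side of \eqref{Z} has a positive lower bound that does not depend on $w_-$.
The $\phi$-length of this part tends to infinity, which contradicts $\epsilon\le Z<\frac12$.
\end{proof}

\emph{Proof of Theorem 2.} If $\sigma_+<1$, strong shocks have no profile by Lemma \ref{fast}. The choice \eqref{special} is $(a,b)=(1,\frac13)$. It has $\nu=3\mu$ and $\sigma_+=1$,
so all shocks have profiles by Theorem 1 (ii). Let now $\sigma_+\ge1$ and $(a,b)\ne(1,\frac13)$.

Assume first that $Q(w_0)=0$ for some $w_0\in[\sigma_-,1)$. Then $0<w_0<\frac13$. By \eqref{Pk}, for every $k>1$ we have $P<0$ near $w_0$, and so $\Phi<0$ there for all $p>0$.
Hence $W$ never escapes, and all shocks have profiles.

Otherwise, $Q>0$ on $[\sigma_-,1)$. For $k=1$, the equation for the orbits,
$$
\frac{dp}{dw}=-\frac{4p\,\Theta}{(1-w^2)\Phi},
$$
has the solution $p\equiv0$ on $[\sigma_-,w_1]$, and $\Phi=(1-w)Q>0$ along it. By Lemma \ref{vac} and continuous dependence on data and parameters, for all $w_-$ sufficiently close to $1$,
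\begin{equation}\label{trans}
\text{$W$ extends as a graph over $[\sigma_-,w_-)$ on which $\Phi>0$.}
\end{equation}
These shocks have no profile by Lemma \ref{alt} (iii).

It remains to observe that the second alternative always holds if $\sigma_+=1$. Clearly $Q>0$ on $[\frac13,1)$. For $\sigma_-=\frac13\sqrt{1-a}\le w<\frac13$, we have $1-3w\le a$ and
$3bw<b<\frac49$, so that $Q>(\frac23-\frac49)a>0$. \hfill$\Box$

\medskip
\emph{Proof of Theorem 1 (iii).} For $\nu=\nu_*$ and $a<1$, fix $w_-<1$ with \eqref{trans}. This property and the inequality $w_-<\sigma_+$ persist under small changes of $\nu$.
Hence $w_*\le w_-<\sigma_+$. \hfill$\Box$

\medskip
{\bf Remark 1.} According to \cite{P1}, Theorem 2, for the choice \eqref{special} the state $\psi_+$ is a focus whenever $k^{-2}>49/64$. By Theorem 2 above, the oscillatory profiles
whose existence was left open there do exist in this case.

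{\bf Remark 2.} For frame B of \cite{PP}, $a=16/25$, and the bound \eqref{rate} decays only like the upstream Lorentz factor to the power $-0.24$. This suggests that $w_*$ is very close to $1$,
which would explain why the failure was not seen numerically.

{\bf Remark 3.} The results remain true if $\eta,\mu,\nu$ carry a common smooth positive factor that depends on the state, such as a power of $\theta$, since this only reparametrizes the orbits.
We have no closed formula for $w_*$ when it is smaller than $\min\{\sigma_+,1\}$, and we do not determine where in $\nu_*<\nu<3\mu$ the equality $w_*=\sigma_+$ sets in.

\appendix
\section{Three elementary estimates}
We prove \eqref{A}--\eqref{C}. Recall that $0<a,r\le1$ and $\zeta\ge1/(2+r)\ge\frac13$. With \eqref{dz}, this gives
\begin{equation}\label{facts}
d\le(1+r)\zeta,\qquad d\le\frac{1+r}{2+r},\qquad a\le\Big(\frac{2+r}{1+r}\Big)^2d^2 .
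\end{equation}

\emph{Proof of \eqref{A}.} We use $a(1+z)-D^2\le az(3-z)$. On $[\zeta,1]$ it gives
$$
\varrho_1^+\le\frac{2ra}{(1+z)(2+r+rz)}+\frac{3(1-r)}{3+2r}\cdot\frac{2D}{(3-z)(1+z)} .
$$
The first term has the integral $ra\ln(1+v)$ with $v=d/((1+r)(2-d))\le\frac12$. Since $v=\frac d{2(1+r)}+\frac{dv}2$,
$$
\ln(1+v)\le v-\frac{v^2}3\le\frac d{2(1+r)}+\frac{3d^2}{16}.
$$
Next, as $d\le\frac35$,
$$
\int_\zeta^1\frac{2D\,dz}{(3-z)(1+z)}=\ln\frac4{4-d^2}\le\frac{d^2}{4-d^2}\le\frac{25}{91}d^2 .
$$
For $z\ge1$ we have $D\le aD$, and so
$$
\varrho_1\le\frac{2a\,(2+r-(2-r)z)}{(3-z)(1+z)(2+r+rz)} .
$$
The numerator is positive only for $z-1<2r/(2-r)$, and its integral over that range is $4ar^2/(2-r)$. The denominator is at least $32(1-r^2)/(2-r)^2$ there.
The contribution of $z\ge1$ is thus at most $ar^2(2-r)/(8(1-r^2))\le ar^2/4$. Altogether, by \eqref{facts},
$$
\int_\zeta^{1/\zeta}\varrho_1^+dz\le\frac{rad}{2(1+r)}+d^2\left[\frac{3r}{16}+\frac{75(1-r)}{91(3+2r)}+\frac14\Big(1+r-\frac1{1+r}\Big)^2\right].
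$$
The bracket is convex in $r$. Its values at $r=0$ and $r=\frac12$ are $\frac{25}{91}$ and $\frac3{32}+\frac{75}{728}+\frac{25}{144}<0.371$. Both are less than $\frac38$. \hfill$\Box$

\medskip
\emph{Proof of \eqref{B}.} Let $l=1+4r\in[3,5]$. For $z\ge1$, we have $D\le0$ and $9+3z-4rz\ge ra(9-z)$, so the numerator of $\varrho_0$ is at most $ra(4z+D(9-z))=ra(3-z)^2$.
Substituting $z\mapsto1/z$ in this part of the integral, we get
$$
\int_\zeta^{1/\zeta}\varrho_0^+dz\le ra\int_\zeta^1\left[\frac2{(3-z)(3+lz)}+\frac{3z-1}{2z(3z+l)}\right]dz+\int_\zeta^1\frac{D(9+3z-4rz)}{2z(3-z)(3+lz)}\,dz .
$$
Subtracting the bracket from $\frac2{3+l}=\frac1{2(1+r)}$ leaves
$$
\frac{(1-z)^2\,\big[9(3+l)-(l^2-21l+36)z-12lz^2\big]}{2z(3+l)(3-z)(3+lz)(3z+l)} .
$$
This is nonnegative on $(0,1]$, as the quadratic factor is concave and positive at $z=0$ and $z=1$. So the first term is at most $rad/(2(1+r))$.

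For $r\ge\frac12$ and $z\ge\frac13$, we have $9+3z-4rz\le9+z$ and $(3+3z)/(3+lz)\le6/(5+2r)$. The second term is therefore at most
$$
\frac6{5+2r}\,H(\zeta),\qquad\text{where }\ H(\zeta)=\int_\zeta^1(1-z)\varphi(z)\,dz,\quad\varphi(z)=\frac{9+z}{6z(3-z)(1+z)} .
$$
We must bound this by $\frac38d^2$. Since $\varphi$ decreases on $(0,1]$, the quotient $H/d^2=\int_0^1v\varphi(1-vd)\,dv$ increases with $d$. Also
$$
H(\tfrac25)=\tfrac12\ln\tfrac52-\tfrac13\ln\tfrac{13}{10}-\tfrac23\ln\tfrac{10}7<0.133<\tfrac38\big(\tfrac35\big)^2 .
$$
This settles the case $\zeta\ge\frac25$. For $\frac13\le\zeta\le\frac25$, we use $6/(5+2r)\le6\zeta/(2+\zeta)$, so that it suffices to show
$$
H(\zeta)\le\frac{(2+\zeta)(1-\zeta)^2}{16\zeta}.
$$
This holds at $\zeta=\frac25$. It persists as $\zeta$ decreases to $\frac13$, because the negative derivatives of the two sides are $(1-\zeta)\varphi(\zeta)$ and $(1-\zeta)(1+\zeta+\zeta^2)/(8\zeta^2)$, and
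$\zeta\varphi(\zeta)<0.45<(1+\zeta+\zeta^2)/(8\zeta)$ on this interval. \hfill$\Box$

\medskip
\emph{Proof of \eqref{C}.} We evaluate
$$
NE=\frac{k-w}{3w}+\frac{(1+rz)g}{3wD}
$$
for $k=k_0$ at $z=z_0$ and at $z=\zeta$. As $3b=ra$, this yields
$$
\frac{N_0(z_0)}{N_0(\zeta)}=(1+v)\Big(\frac{3-\zeta}{3-z_0}\Big)^2e^{-raJ},
$$
where
$$
v=\frac{4\delta\zeta}{3-\zeta}\Big(\frac{(1+r)\delta}{1-z_0}-r\Big),\qquad J=\ln\frac{(1-z_0)(3-\zeta)}{(1-\zeta)(3-z_0)} .
$$
Let $\epsilon=\zeta-z_0=\delta(2-\delta)\zeta$. By \eqref{facts}, $\delta\le d/2\le\frac13$, so $\epsilon\ge5d^2/(6(1+r))$. We use $\ln(A/A')\ge2(A-A')/(A+A')$ for $A\ge A'>0$, and $d/(1+r)\le1-d$, to get
$$
J\ge\frac{2\epsilon}{d(2+d)+\epsilon(1+d)}\ge\frac d{1+r}\cdot\frac{10}{17+6d-5d^2}\ge\frac d{2(1+r)} .
$$
Next, $\ln(1+x)\ge x-x^2/2$ with $x=\epsilon/(3-\zeta)$ gives
$$
2\ln\frac{3-z_0}{3-\zeta}\ge\frac{4\delta\zeta}{3-\zeta}\Big(1-\frac\delta2\,\frac{3+\zeta}{3-\zeta}\Big).
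$$
Since $1+v\le e^v$, it remains to show that
$$
\frac{2d^2}{2+d}\left[1-\frac\delta{1-z_0}-\frac\delta{1+r}\,\frac{4-d}{2(2+d)}\right]\ge\frac38d^2 .
$$
From $\delta\le d/2$ and \eqref{facts},
$$
\frac\delta{1-z_0}=\frac1{d/\delta+(2-\delta)\zeta}\le\frac2{8-5d+d^2},\qquad \frac\delta{1+r}\le\frac12\min\{d,1-d\}.
$$
It therefore suffices that
$$
\frac2{8-5d+d^2}+\frac{\min\{d,1-d\}\,(4-d)}{4(2+d)}+\frac3{16}(2+d)\le1\qquad\text{for }0<d\le\tfrac23 .
$$
The left side is increasing on $(0,\frac12]$ and convex on $[\frac12,\frac23]$. Its values at $\frac12$ and $\frac23$ are
$\frac8{23}+\frac7{40}+\frac{15}{32}<0.992$ and $\frac9{23}+\frac5{48}+\frac12<0.996$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BDN} F. S. Bemfica, M. M. Disconzi, J. Noronha: Causality and existence of solutions of relativistic viscous fluid dynamics with gravity,
Phys. Rev. D 98 (2018), 104064.
\bibitem{F} H. Freist\"uhler: Nonexistence and existence of shock profiles in the Bemfica-Disconzi-Noronha model, Phys. Rev. D 103 (2021), 124045; arXiv:2103.16661.
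\bibitem{FT} H. Freist\"uhler, B. Temple: On shock profiles in four-field formulations of dissipative relativistic fluid dynamics, in: Hyperbolic Problems: Theory, Numerics,
Applications, Vol.~I, Springer, 2024, 251--261; arXiv:2303.11829.
\bibitem{Gi} D. Gilbarg: The existence and limit behavior of the one-dimensional shock layer, Amer. J. Math. 73 (1951), 256--274.
\bibitem{PP} A. Pandya, F. Pretorius: A numerical exploration of first-order relativistic hydrodynamics, Phys. Rev. D 104 (2021), 023015; arXiv:2104.00804.
\bibitem{P1} V. Pellhammer: Oscillating shock profiles in relativistic fluid dynamics, in: Hyperbolic Problems: Theory, Numerics, Applications, Vol.~I, Springer, 2024, 341--350;
arXiv:2301.11743.
\bibitem{P2} V. Pellhammer: Relativistic shock profiles as an instance of two-scale spatial dynamics, Physica D 454 (2023), 133856.
\bibitem{P3} V. Pellhammer: A generically singular type of saddle-node bifurcation that occurs for relativistic shock waves, Physica D (2023).
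\bibitem{P4} V. Pellhammer: Effects of the Background Viscosity in Hyperbolic Systems of Conservation Laws, Dissertation, University of Konstanz, 2024.
\bibitem{Z} Zhang Zhifen: Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations, Applicable Anal. 23 (1986), 63--76.
\end{thebibliography}

\end{document}
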